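# Natural boundaries of susceptibility functions: every infinite postcritical orbit, and the exact rate of blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baladi, Marmi and Sauzin proved that the susceptibility function of a piecewise expanding unimodal map has a strong natural boundary when the postcritical orbit is dense. We remove the density hypothesis. For every nonconstant real-analytic observable, and for an open dense set of $C^1$ observables, it suffices that the orbit be infinite, which is also necessary. We also find the exact rate of blow-up. For almost every map in a transversal family, the $L^1$ means over every set of positive measure are of order $(1-r)^{-1/2}$, and finite radial limits exist almost nowhere. For analytic observables, the exceptional parameters have Hausdorff dimension zero.

## 1. Introduction

### 1.1 Setting

Let $I=[0,1]$, $c\in(0,1)$, $I_0=[0,c]$ and $I_1=[c,1]$. A *piecewise expanding unimodal map* is a continuous $f:I\to I$ with $f(0)=f(1)=0$, which is $C^3$ on $I_0$ and on $I_1$, with $f'>1$ on $I_0$ and $f'<-1$ on $I_1$. We write
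$$1<\lambda\le |f'|\le\Lambda,\qquad c_k=f^k(c),\qquad \mathcal C=[c_2,c_1].$$
We call $f$ *admissible* if $c$ is not periodic and $f$ is topologically mixing on $\mathcal C$. This is the setting of [BMS].

Let $\mu=\rho\,dx$ be the absolutely continuous invariant probability measure, and let $X\in C^2(f(I))$ satisfy $X(0)=0$. For $\varphi:I\to\mathbb C$ put
$$\Psi_\varphi(z)=\sum_{n\ge0}z^n\int X\cdot(\varphi\circ f^n)'\,d\mu,\qquad \sigma_\varphi(z)=\sum_{n\ge0}\varphi(c_{n+1})z^n .$$
For continuous $\varphi$, the susceptibility function $\Psi_\varphi$ is defined by integration by parts.

We call $X$ *active* if $X(c_k)\neq0$ for some $k\ge1$. If $X$ is not active, then $\Psi_\varphi$ extends across the unit circle (see §2). Activity is therefore needed in any natural boundary theorem, including that of [BMS].

We identify the unit circle $\mathbb T$ with $\mathbb R/2\pi\mathbb Z$ and write $|E|$ for normalized Lebesgue measure on it. Arcs are open and nonempty. A function $g$ holomorphic in the unit disc has a *strong natural boundary* if
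$$\sup_{r<1}\int_J|g(re^{i\theta})|\,d\theta=\infty\quad\text{for every arc }J.$$

### 1.2 Previous results

To my knowledge, the best result on natural boundaries of $\Psi_\varphi$ is the following.

> **Theorem** ([BMS, Theorem 1]). If $f$ is admissible, its postcritical orbit is dense in $\mathcal C$, and $\varphi$ is continuous and nonconstant on $\mathcal C$, then $\sigma_\varphi$ has a strong natural boundary. So does $\Psi_\varphi$, for active $X$.

The proof uses a criterion of Breuer and Simon [BrS]: it finds two distinct right limits of the coefficient sequence that agree on a half-line. Sauzin and Tiozzo [ST] developed the right-limit method further.

Density holds for almost every map in a transversal family [BM, S1]. Schnellmann [S2] also proved a law of the iterated logarithm for the postcritical orbit, which concerns the single point $z=1$. For power series with *independent* random coefficients, Dostoglou and Valettas [DV] obtained natural boundaries in the stronger Nevanlinna sense.

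The theorem above gives no growth rate. In [BMS, Remark 3.2] the authors hope that, generically, $\Psi_\varphi$ is unbounded on a large, perhaps countable dense, set of radii. They leave open whether it might have nontangential limits on a set of positive measure.

### 1.3 New results

Let $K=\omega(c)$ be the set of limit points of the sequence $(c_k)$. It is compact, satisfies $f(K)=K$, and contains at least one minimal set.

**Theorem A.** *Let $f$ be admissible with infinite postcritical orbit. Let $\varphi$ be continuous, and suppose that $\sigma_\varphi$ does not have a strong natural boundary.*

*(a) If $x,y\in K$ and $f^n(x)=f^n(y)$ for some $n$, then $\varphi(x)=\varphi(y)$.*

*(b) If $\varphi\in C^d(I)$ with $d\geq1$, then $\varphi',\dots,\varphi^{(d)}$ vanish at every point of every minimal subset of $K$.*

Part (a) is the argument of [BMS], and gives their theorem when $K=\mathcal C$. Part (b) is new. It applies even to maps for which the half-line criterion fails for every continuous observable (§6). It yields a complete dichotomy.

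**Corollary 1.** *Let $f$ be admissible and let $\varphi$ be real-analytic and nonconstant on $I$. If the postcritical orbit is infinite and $X$ is active, then $\Psi_\varphi$ has a strong natural boundary. In every other case, $\Psi_\varphi$ is meromorphic in a disc of radius greater than $1$.*

*For each $f$, the same dichotomy holds for an open dense set of $\varphi\in C^1(I)$.*

The second theorem strengthens the conclusion. Say that $g$ has *square-root blow-up* if there is $\gamma>0$ such that, for every arc $J$, there is $\varepsilon>0$ with
$$\big|\{\theta\in J:\ |g(re^{i\theta})|>\varepsilon(1-r)^{-1/2}\}\big|\ \ge\ \gamma|J|\quad\text{for all $r$ close enough to $1$.}\tag{S}$$

Let $(f_t)_{t\in T}$ be piecewise expanding unimodal maps with a common turning point $c$, where $T$ is an open interval. Assume that $(t,x)\mapsto f_t(x)$ is $C^2$ on $T\times I_0$ and on $T\times I_1$. Let $T_0$ be the set of $t$ at which $f_t$ is admissible and the usual transversality condition holds:
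$$\Xi(t):=\sum_{k\ge0}\frac{(\partial_tf_t)(c_k(t))}{(f_t^k)'(c_1(t))}\neq0 .$$
The standard example is the tent family with slopes in $(\sqrt2,2)$, for which $T\setminus T_0$ is countable.

**Theorem B.**

*(i) For all $t\in T_0$ outside a set of Hausdorff dimension zero, $\sigma_\varphi$ has square-root blow-up for every continuous $\varphi$ with $\sup_z\#\varphi^{-1}(z)<\infty$. This includes every nonconstant real-analytic $\varphi$.*

*(ii) For Lebesgue almost every $t\in T_0$, $\sigma_\varphi$ has square-root blow-up for every continuous $\varphi$ that is nonconstant on $[c_2(t),c_1(t)]$.*

*In both cases $\Psi_\varphi$ has square-root blow-up for every active $X$. The exceptional sets do not depend on $\varphi$ or $X$.*

**Corollary 2.** *In either case of Theorem B, with $X$ active, every measurable $E\subset\mathbb T$ with $|E|>0$ and every $0<p\le2$ satisfy*
$$\int_E|\Psi_\varphi(re^{i\theta})|^p\,d\theta\asymp(1-r)^{-p/2},\qquad \int_E\log^+|\Psi_\varphi(re^{i\theta})|\,d\theta\asymp\log\frac1{1-r}$$
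*as $r\to1$. Moreover,*
$$\limsup_{r\to1}\,(1-r)^{1/2}|\Psi_\varphi(re^{i\theta})|>0\quad\text{for almost every }\theta .$$

For generic maps this settles both points quoted from [BMS, Remark 3.2]. Section 6 shows that Corollary 1 fails for general $C^\infty$ observables, and that density of the orbit alone does not imply (S).

## 2. Results used, and deduction of the corollaries

**The decomposition** ([Ba, BSm]; see [BMS, Theorem 1.1 and Appendix B]). Let $f$ be admissible. Then $\Psi_\varphi$ is holomorphic in the disc. If $\int\varphi\,d\mu=0$, then
$$\Psi_\varphi=\mathcal U\sigma_\varphi+\mathcal R_\varphi,\qquad \mathcal U(z)=s_1\sum_{j\ge0}\frac{X(c_{j+1})}{(f^j)'(c_1)}z^{-j},\tag{1}$$
where $s_1=-\rho(c_1^-)\ne0$, and $\mathcal U$ and $\mathcal R_\varphi$ are holomorphic near $\mathbb T$. If the postcritical orbit is finite, $\Psi_\varphi$ is meromorphic in a larger disc [BMS, Remark 1.2].

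Adding a constant to $\varphi$ does not change $\Psi_\varphi$. So (1) holds for every continuous $\varphi$ if we allow $\mathcal R_\varphi$ a simple pole at $1$.

**Mixing** ([Ko]; see [BMS, §1.1 and the proof of Lemma 2.2]). For admissible $f$, the density $\rho$ vanishes outside $\mathcal C$ and satisfies $0<\rho_-\le\rho\le\rho_+<\infty$ almost everywhere on $\mathcal C$. Every nondegenerate closed subinterval of $\mathcal C$ is mapped onto $\mathcal C$ by all sufficiently high iterates of $f$.

**Right limits.** A *right limit* of a bounded sequence $(a_n)_{n\ge0}$ is a sequence $b_n=\lim_j a_{n+k_j}$, $n\in\mathbb Z$, where $k_j\to\infty$.

A bounded sequence $(b_n)_{n\in\mathbb Z}$ is *reflectionless* on an arc $J$ if $\sum_{n\ge0}b_nz^n$ and $-\sum_{n<0}b_nz^n$ are analytic continuations of each other across $J$. These sequences form a vector space $\mathscr R_J$. We use two results of Breuer and Simon.

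* **(R1)** [BrS, Theorem 1.4]. If $(a_n)$ is bounded and $\sup_{r<1}\int_J|\sum a_nr^ne^{in\theta}|\,d\theta<\infty$, then every right limit of $(a_n)$ lies in $\mathscr R_J$.
* **(R2)** [BrS, Theorem 4.2, and its mirror image]. If $b\in\mathscr R_J$ decays exponentially as $n\to+\infty$, or as $n\to-\infty$, then $b=0$.

**From $\sigma_\varphi$ to $\Psi_\varphi$.** By (1), $\mathcal U\equiv0$ exactly when $X$ is not active. If $X$ is active, $\mathcal U$ has finitely many zeros on $\mathbb T$. Away from these zeros and from $1$, the functions $1/\mathcal U$ and $\mathcal R_\varphi$ are bounded near $\mathbb T$. Hence a strong natural boundary passes from $\sigma_\varphi$ to $\Psi_\varphi$. So does (S), with $\gamma/2$ in place of $\gamma$: remove from $J$ neighbourhoods of these finitely many points, of total measure less than $\gamma|J|/2$.

*Proof of Corollary 1.* Suppose the orbit is infinite, and fix a point $u$ in a minimal subset of $K$. A nonconstant analytic $\varphi$ has some nonzero derivative at $u$. The condition $\varphi'(u)\ne0$ is open and dense in $C^1(I)$. In both cases Theorem A(b) gives a strong natural boundary for $\sigma_\varphi$. The remaining assertions follow from the facts above. ∎

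*Proof of Corollary 2.* By the Lebesgue density theorem, there is an arc $J$ with $|J\setminus E|<\gamma|J|/2$. By (S), for all $r$ near $1$ we have $|\Psi_\varphi(re^{i\theta})|>\varepsilon(1-r)^{-1/2}$ on a subset of $E$ of measure at least $\gamma|J|/2$. This gives both lower bounds. It also shows that $(1-r)^{1/2}\Psi_\varphi(re^{i\theta})$ cannot tend to $0$ pointwise on a set of positive measure. The upper bounds follow from (1), Parseval's identity and Jensen's inequality. ∎

## 3. Proof of Theorem A

The idea is to subtract the values of $\varphi$ along two nearby orbits and rescale the difference. A suitable limit of these differences will be nonzero, have a spectral gap, and vanish on a half-line, which is impossible.

Say that a bounded sequence $(b_n)_{n\in\mathbb Z}$ *has a gap on $J$* if the distribution $\sum b_ne^{in\theta}$ vanishes on $J$. This property is preserved by uniformly bounded pointwise limits.

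**Lemma 1.** *If $b$ has a gap on an arc and $b_n=0$ for all large positive $n$, then $b=0$.*

*Proof.* Convolve the distribution with a smooth approximate identity of small support. The result is a smooth function with one-sided spectrum that vanishes on an arc. It is zero by boundary uniqueness for the disc algebra. Now let the support shrink. ∎

The next lemma is a variant of Agmon's renormalization of Taylor coefficients [Ag]. The use of a multiplier of exponential type zero is classical.

**Lemma 2.** *Let $e\in\mathscr R_J$ be nonzero. There are integers $n_j\to-\infty$ with $e_{n_j}\neq0$ such that the limits*
$$b_n=\lim_j e_{n_j+n}/e_{n_j}\qquad(n\in\mathbb Z)$$
*exist, satisfy $|b_n|\le1=b_0$, and form a sequence with a gap on $J$.*

*Proof.* By (R2), $\limsup_{k\to\infty}|e_{-k}|^{1/k}=1$. Choose integers $l_i\ge4^i$ with $|e_{-l_i}|\ge2^{-l_i/2^i}$, and put $m_i=\lceil l_i/2^i\rceil+i$. Then $\sum m_i/l_i<\infty$, so
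$$\Phi(\zeta)=\prod_{i\ge1}(1+\zeta/l_i)^{m_i}=\sum_{m\ge0}\alpha_m\zeta^m$$
is entire, with $\alpha_m\ge0$. As $x\to+\infty$, dominated convergence gives
$$\log\Phi(x)=o(x),\qquad \frac{\Phi'(x)}{\Phi(x)}=\sum_i\frac{m_i}{l_i+x}\to0.$$
Thus $\Phi$ has exponential type zero, so $(m!\,\alpha_m)^{1/m}\to0$. Also $\Phi(k+1)/\Phi(k)\to1$.

Put $u_k=\Phi(k)e_{-k}$. This sequence grows subexponentially, and it is unbounded because $|u_{l_i}|\ge2^i$.

The function $G(z)=\sum_{k\ge1}e_{-k}z^{-k}$ continues analytically across $J$. So does $H(z)=\sum_{k\ge1}u_kz^{-k}$. Indeed, for $\operatorname{Re}s<0$,
$$H(\exp(-s))=\sum_m\alpha_m\frac{d^m}{ds^m}G(\exp(-s)).$$
By Cauchy's estimates, the right side converges locally uniformly wherever $G(\exp(-s))$ is holomorphic.

Take $r_j\uparrow1$, and let $k_j$ maximize $|u_k|r_j^k$. These maxima tend to infinity, and hence $k_j\to\infty$. Define
$$b^j_n=\frac{u_{k_j-n}\,r_j^{-n}}{u_{k_j}}\quad(n<k_j),\qquad b_n^j=0\quad(n\ge k_j).$$
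Then $|b^j_n|\le1=b^j_0$, and
$$\sum_nb^j_nz^n=\frac{z^{k_j}H(z/r_j)}{u_{k_j}r_j^{k_j}}\longrightarrow0$$
locally uniformly for $z\in J$. A subsequence of $(b^j)$ therefore converges pointwise to a sequence $b$ with a gap on $J$. Finally,
$$\frac{e_{-k_j+n}}{e_{-k_j}}=b^j_n\,r_j^{n}\,\frac{\Phi(k_j)}{\Phi(k_j-n)}\longrightarrow b_n .\qquad∎$$

A *complete orbit* is a sequence $(x_n)_{n\in\mathbb Z}$ with $f(x_n)=x_{n+1}$. The next proof is the standard argument for Schwartzman's theorem; see [CK].

**Lemma 3.** *Let $M\subset I$ be infinite and compact with $f(M)=M$, and let $\eta>0$. There are complete orbits $x,y$ in $M$ with $0<|x_n-y_n|\le\eta$ for all $n\le0$.*

*Proof.* Suppose not. For a pair of complete orbits in $M$ write $d_n=|x_n-y_n|$. If $d_0>0$, then $d_n>0$ for all $n\le0$. So, by assumption, the inequalities $d_n\le\eta$ for all $n\le0$ force $d_0=0$.

By compactness, there is $j$ such that $d_{-j},\dots,d_0\le\eta$ implies $d_0\le\eta/\Lambda$, and hence $d_1\le\eta$. By induction, two complete orbits that are $\eta$-close at $j+1$ consecutive times remain $\eta$-close at all later times.

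Cover $M$ by $Q$ sets of diameter at most $\eta$. Take $Q^{j+1}+1$ complete orbits with distinct values at time $0$. For each $m$, two of them are $\eta$-close on $[-m-j,-m]$, and hence on $[-m,\infty)$. One pair works for infinitely many $m$. That pair has $d_n\le\eta$ for all $n$ and $d_0>0$, a contradiction. ∎

*Proof of Theorem A.* Let $J$ be an arc on which the $L^1$ means of $\sigma_\varphi$ are bounded.

Every complete orbit $x$ in $K$ is a right limit of $(c_k)$, as observed in [ST]. To see this, choose a large $k$ with $c_k$ so close to $x_{-j}$ that the next $2j$ iterates stay within $1/j$ of those of $x_{-j}$. By (R1), it follows that
$$(\varphi(x_n)-\varphi(y_n))_{n\in\mathbb Z}\in\mathscr R_J\quad\text{for all complete orbits $x,y$ in $K$.}\tag{2}$$
Every point of $K$ lies on a complete orbit in $K$. So (a) follows from (2) and (R2).

For (b), let $M\subset K$ be minimal.

**Case 1: $M$ is a periodic orbit.** Then $c\notin M$; put $\eta=\operatorname{dist}(c,M)/2$. No $c_k$ lies in $M$, since the postcritical orbit is infinite.

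Choose $p\in M$ and $k_j\to\infty$ with $c_{k_j}\to p$. As long as $|c_{k_j+m}-f^m(p)|\le\eta$, this distance is multiplied by at least $\lambda$ at the next step. Let $m_j$ be the first $m$ for which it exceeds $\eta$. Then $m_j\to\infty$. Along a subsequence we obtain complete orbits
$$x_n=\lim_j c_{k_j+m_j+n}\in K,\qquad p_n=\lim_j f^{m_j+n}(p)\in M.$$
They satisfy $x_0\ne p_0$ and $0<|x_{-n}-p_{-n}|\le\eta\lambda^{1-n}$ for $n\ge1$.

Since $\varphi$ is Lipschitz, (2) and (R2) give $\varphi(x_n)=\varphi(p_n)$ for all $n$. Each point of $M$ is therefore a non-isolated point of its level set of $\varphi$. By Taylor's formula, $\varphi',\dots,\varphi^{(d)}$ vanish there.

**Case 2: $M$ is infinite.** Then $M$ has no isolated points, so it suffices to prove that $\varphi'=0$ on $M$. Suppose that $\varphi'(u)\ne0$ for some $u\in M$. There are an open neighbourhood $O$ of $u$ and constants $\nu,\eta_0>0$ such that
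$$|\varphi(v)-\varphi(v')|\ge\nu|v-v'|\qquad(v\in O,\ |v-v'|\le\eta_0).\tag{3}$$
By minimality, every complete orbit in $M$ visits $O$ at infinitely many positive times and infinitely many negative times.

For $j>1/\eta_0$, take a pair of orbits $x^j,y^j$ from Lemma 3 with $\eta=1/j$. The sequence $e^j_n=\varphi(x^j_n)-\varphi(y^j_n)$ lies in $\mathscr R_J$ by (2), and is nonzero by (3). Let $b^{(j)}$ be the sequence provided by Lemma 2. After moving the origin of time far enough into the past, we may assume that $e_0^j\neq0$ and
$$|x^j_n-y^j_n|\le\frac1j,\qquad \Big|\frac{e^j_n}{e^j_0}-b^{(j)}_n\Big|\le\frac1j\qquad(|n|\le j).$$
Pass to a subsequence along which $b^{(j)}\to b$ and $x^j\to x$ pointwise. Then $y^j\to x$ and $e^j_n/e^j_0\to b_n$. The sequence $b$ has a gap on $J$, and $|b_n|\le1=b_0$.

Since $c$ is not periodic, the complete orbit $x$ meets $c$ at most once. Choose $n_0$ with $x_n\ne c$ for $n\ge n_0$. Fix $n\ge n_0$, and take $m>n$ with $x_m\in O$. For large $j$, the points $x^j_k$ and $y^j_k$ lie on the same side of $c$ for $n\le k<m$. By (3),
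$$|e^j_n|\le\|\varphi'\|_\infty\lambda^{n-m}|x^j_m-y^j_m|\le\nu^{-1}\|\varphi'\|_\infty\lambda^{n-m}|e^j_m| .$$
Dividing by $|e_0^j|$ and letting $j\to\infty$ gives $|b_n|\le\nu^{-1}\|\varphi'\|_\infty\lambda^{n-m}$. Since $m$ can be arbitrarily large, $b_n=0$ for all $n\ge n_0$. Lemma 1 now gives $b=0$, contradicting $b_0=1$. ∎

## 4. Sequences without square-root blow-up

This section involves no dynamics. We show that if (S) fails, then most coefficients can be predicted from later ones with very little additional information.

Polynomials that are small off an arc go back to Szegő [Sz]; see also [BSW]. Here their dependence on the length of the arc is essential.

**Lemma 4.** *Let $\ell\ge1$ and $0<\tau<1$. There is $A>0$ such that for every arc $J$ there is a polynomial $P(z)=1+\sum_{k\ge\ell}p_kz^k$ with*
$$|P(e^{-i\theta})|\le\tau\quad(\theta\notin J),\qquad |P(e^{-i\theta})|\le e^{A/|J|}\quad(\theta\in\mathbb T).$$

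*Proof.* Take a smooth function $h$ of mean $1$, supported in $-J$, with $0\le h\le2/|J|$. For $s>0$ let
$$P_0(z)=\exp\Big(2s\sum_{k\ge1}\hat h(k)z^k\Big),\qquad\text{so that}\quad |P_0(e^{i\theta})|=e^{s(h(\theta)-1)} .$$
Let $Q$ be the Taylor polynomial of $1/P_0$ of degree $\ell-1$. Since $|\hat h(k)|\le1$, we have $|Q|\le C_\ell(1+s)^\ell$ on $\mathbb T$, where $C_\ell$ depends only on $\ell$.

Choose $s=s(\ell,\tau)$ with $C_\ell(1+s)^\ell e^{-s}\le\tau/2$. Then $P_0Q=1+O(z^\ell)$, and $|P_0Q|\le\frac\tau2e^{sh}$ on $\mathbb T$. The Taylor series of $P_0Q$ converges uniformly on $\mathbb T$. Let $P$ be a partial sum within $\tau/2$ of $P_0Q$, and take $A=2s$. ∎

An *$(\ell,\delta)$-code* consists of

* a polynomial $\sum_{k\ge0}p_kz^k=1+\sum_{k\ge\ell}p_kz^k$,
* a finite set $\mathcal A\subset\mathbb C$,
* sets $W_N\subset\mathcal A^N$, for $N\geq1$, with $\#W_N\le e^{\delta N}$.

The code *captures* a sequence $(a_n)$ if, for infinitely many $N$, some $w\in W_N$ satisfies
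$$\Big|\sum_{k\ge0}p_ka_{n+k}-w_n\Big|\le\delta\quad\text{for all but at most $\delta N$ indices }0\le n<N.\tag{4}$$

**Proposition 5.** *For each $\ell\ge1$ and $0<\delta<1$ there is a countable family of $(\ell,\delta)$-codes with the following property. If $|a_n|\le1$ and $g=\sum a_nz^n$ does not have square-root blow-up, then some code in the family captures $(a_n)$.*

*Proof.* Put $\tau=\delta^2/30$ and take $A$ from Lemma 4. Let $\mathsf H(x)=-x\log x-(1-x)\log(1-x)$. Choose $0<\gamma<1/8$ with
$$\mathsf H(4\gamma)+8\gamma\big(A+\log(3/\tau)\big)\le\delta.\tag{5}$$
We construct one code for each arc $J$ with rational endpoints.

If $g$ lacks square-root blow-up, there is such an arc $J$ for which, for every $\varepsilon>0$, the inequality
$$\big|\{\theta\in J:|g(re^{i\theta})|>\varepsilon(1-r)^{-1/2}\}\big|<\gamma|J|\tag{6}$$
holds for values of $r$ arbitrarily close to $1$. Otherwise (S) would hold for all arcs with constant $\gamma/2$.

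Fix $J$, put $\beta=|J|$ and $B=e^{A/\beta}$, and take $P$ from Lemma 4. We will choose $\varepsilon$, $\mathcal A$ and $W_N$ independently of $g$ and $r$, so that (6) implies (4) whenever $N=\lfloor1/(1-r)\rfloor$ is large.

**Step 1: few discrete frequencies in $J$ are large.** Fix $\chi\in C_c^\infty((0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[\delta/8,1-\delta/8]$. Write $\chi(s)=\int_{\mathbb R}\check\chi(x)e^{isx}dx$, where $\check\chi$ is a Schwartz function.

Define $v_n=a_nr^n\chi(n/N)$ for $0\le n<N$, regarded as a function on $\mathbb Z/N\mathbb Z$. Put $\theta_j=2\pi j/N$. The unitary discrete Fourier transform of $v$ is
$$\hat v(j)=N^{-1/2}\sum_nv_ne^{in\theta_j}=\int_{\mathbb R}G_j(x)\check\chi(x)\,dx,\qquad G_j(\zeta)=N^{-1/2}g\big(re^{i(\theta_j+\zeta/N)}\big).$$

For functions holomorphic in the strip $|\operatorname{Im}\zeta|<1/4$, put
$$\|G\|_*^2=\int_{-1/4}^{1/4}\int_{\mathbb R}\frac{|G(x+iy)|^2}{1+x^2}\,dx\,dy .$$
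Since $r\le e^{-1/(2N)}$, on this strip $g$ is evaluated at radii at most $e^{-1/(4N)}$. By Parseval's identity, the mean of $|g|^2$ on each such circle is at most $2N+1$. The function $\sum_{k\in\mathbb Z}(1+(x-2\pi k)^2)^{-1}$ is bounded. Hence
$$\sum_{j=0}^{N-1}\|G_j\|_*^2\le C_0N\tag{7}$$
for an absolute constant $C_0$. Put $R=C_0/(\gamma\beta)$.

We claim that there is $\varepsilon>0$ with the following property. If $\|G\|_*^2\le R$, and $|G|\le2\varepsilon$ on a subset of $[0,2\pi]$ of length at least $\pi$, then $|\int G\check\chi|\le\tau/B$.

Otherwise, take counterexamples with $\varepsilon\to0$. The sub-mean value inequality shows that they are locally uniformly bounded in the strip, and bounded by $C\sqrt R(1+|x|)$ on $\mathbb R$. By Montel's theorem, a subsequence converges locally uniformly. Its limit vanishes on the upper limit of the chosen subsets, which has length at least $\pi$. So the limit is identically zero. Dominated convergence gives $\int G\check\chi\to0$, a contradiction.

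Fix this $\varepsilon$, assume (6), and let
$$F=\{j:\ \theta_j\in J,\ |\hat v(j)|>\tau/B\}.$$
Since $(1-r)^{-1/2}\le2\sqrt N$, each $j\in F$ falls into at least one of three classes.

* $\|G_j\|_*^2>R$. By (7), there are at most $\gamma\beta N$ such indices.
* $[\theta_j,\theta_{j+1}]\not\subset J$. There are at most two such indices in $F$.
* More than half of $[\theta_j,\theta_{j+1}]$ lies in the set in (6). There are at most $2\gamma\beta N$ such indices.

Therefore $\#F\le D:=\lfloor4\gamma\beta N\rfloor$ for large $N$.

**Step 2: filtering and counting.** Put $y_n=\sum_kp_kv_{n+k}$, with indices modulo $N$. Then $\hat y(j)=P(e^{-i\theta_j})\hat v(j)$. Since $\|v\|_2\le\sqrt N$, Lemma 4 gives
$$\|y\|_2\le B\sqrt N,\qquad\sum_{j\notin F}|\hat y(j)|^2\le2\tau^2N .$$

Consider the vectors of norm at most $B\sqrt N$ whose Fourier transform has at most $D$ nonzero entries. By the volume bound for nets in balls of $\mathbb C^D$, they have a $\tau\sqrt N$-net $\mathcal N_N$ with
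$$\#\mathcal N_N\le\binom ND(3B/\tau)^{2D}\le\exp\Big(N\mathsf H(4\gamma)+8\gamma\beta N\big(A/\beta+\log(3/\tau)\big)\Big)\le e^{\delta N},$$
where the last inequality is (5). The cancellation of $\beta$ here is what allows $\gamma$ to be independent of $J$.

Some $y'\in\mathcal N_N$ satisfies $\|y-y'\|_2\le3\tau\sqrt N$. By Chebyshev's inequality, $|y_n-y_n'|\le\delta/6$ for all but at most $324\tau^2N/\delta^2\le\delta N/2$ indices.

For large $N$, all but at most $\delta N/2$ indices $n$ satisfy $\chi((n+k)/N)=1$ for $0\le k\le\deg P$. Since $\log r=-1/N+O(N^{-2})$, for these indices
$$e^{n/N}y_n=\sum_kp_ka_{n+k}+O_P(1/N).$$
Thus, for large $N$, all but at most $\delta N$ indices satisfy
$$\Big|\sum_kp_ka_{n+k}-e^{n/N}y_n'\Big|\le\delta/2.$$

Let $\mathcal A$ be a finite $\delta/2$-net of the closed disc $\{|z|\le\sum|p_k|\}$, which contains every value $\sum_kp_ka_{n+k}$. Define $w_n$ by projecting $e^{n/N}y'_n$ onto this disc and rounding to $\mathcal A$. Let $W_N$ consist of the words obtained in this way from all $y'\in\mathcal N_N$. Then (4) holds. ∎

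From now on, fix such a family for every $\ell$ and every rational $\delta$. In total there are countably many codes.

## 5. Proof of Theorem B

A point whose orbit avoids $c$ has an itinerary in $\{0,1\}^{\mathbb N}$ with respect to $I_0,I_1$. The *kneading sequence* $\kappa$ is the itinerary of $c_1$, so that $c_{n+1}\in I_{\kappa_n}$.

The next lemma is a finite-difference form of the usual comparison between parameter and phase derivatives [S1, S2].

**Lemma 6.** *Each $t_0\in T_0$ has a neighbourhood $V$ and constants $C,N_0$ with the following property. If $N\ge N_0$ and the kneading sequences of $t,t'\in V\cap T_0$ share their first $N$ symbols, then*
$$|t-t'|\le C\prod_{k=1}^N|f_t'(\xi_k)|^{-1}$$
*for some points $\xi_k$ between $c_k(t)$ and $c_k(t')$.*

*Proof.* Put $\Delta_k=c_k(t')-c_k(t)$. By the mean value theorem,
$$\Delta_1=B_0(t'-t),\qquad\Delta_{k+1}=A_k\Delta_k+B_k(t'-t)\quad(1\le k\le N).$$
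Here $A_k=f_t'(\xi_k)$, and $B_k$ is the parameter derivative of the family at the point $c_k(t')$ and at a parameter between $t$ and $t'$. Hence
$$\frac{\Delta_{N+1}}{A_1\cdots A_N}=(t'-t)\sum_{k=0}^N\frac{B_k}{A_1\cdots A_k}.$$
For $t,t'$ near $t_0$, the terms of the sum are dominated by a fixed geometric series. As $t,t'\to t_0$, each term tends to the corresponding term of $\Xi(t_0)$, because $c_k(t_0)\ne c$ for $k\ge1$. So the sum has modulus at least $|\Xi(t_0)|/2$ when $V$ is small and $N$ is large. Since $|\Delta_{N+1}|\le1$, the lemma follows. ∎

### 5.1 Proof of (i)

Let $\mathcal Z$ be the set of kneading sequences of admissible maps for which $\sigma_\varphi$ lacks square-root blow-up for some continuous $\varphi$ with $\sup_z\#\varphi^{-1}(z)<\infty$.

**Claim.** For every $\eta>0$, the set $\mathcal Z$ is covered by countably many sets of the form
$$\{\kappa:\ \kappa_0\cdots\kappa_{N-1}\in\Omega_N\text{ for infinitely many }N\},\qquad\#\Omega_N=O(e^{\eta N}).\tag{8}$$

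The claim implies (i). Cover $T_0$ by countably many neighbourhoods $V$ as in Lemma 6, on each of which $|f_t'|\ge\lambda_V>1$. A prefix of length $N$ determines a subset of $V\cap T_0$ of diameter at most $C\lambda_V^{-N}$. So the parameters in $V\cap T_0$ whose kneading sequence lies in a set (8) have Hausdorff dimension at most $\eta/\log\lambda_V$. Now let $\eta\to0$.

To prove the claim, fix a map $f$ and an observable $\varphi$ as in the definition of $\mathcal Z$. We may assume that $|\varphi|\le1$ and that $\varphi$ is at most $q$-to-one. Choose $\ell\ge2$ with $(1+\log8q)/\ell<\eta$.

An orbit meets $c$ at most once. Hence every point has a neighbourhood in which at most two itineraries of length $\ell$ occur. By compactness, there is a rational $0<\delta\le\ell^{-2}$ such that, for every $z\in\mathbb C$, at most $2q$ itineraries of length $\ell$ occur in $\{|\varphi-z|\le2\delta\}$.

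Take an $(\ell,\delta)$-code capturing $a_n=\varphi(c_{n+1})$, and put
$$\Theta=\sum_{k\ge\ell}p_k\,\varphi\circ f^{k-\ell}.$$
Points sharing an itinerary of length $L$ are within $\lambda^{-L}$ of each other. Choose $L$ so that their $\Theta$-values differ by at most $\delta$.

The inequality in (4) reads
$$|\varphi(c_{n+1})+\Theta(c_{n+\ell+1})-w_n|\le\delta .$$
When it holds, $w_n$ and the word $\kappa_{n+\ell}\cdots\kappa_{n+\ell+L-1}$ determine $\varphi(c_{n+1})$ to within $2\delta$. They therefore confine the block $\kappa_n\cdots\kappa_{n+\ell-1}$ to a list of at most $2q$ words. These lists form a finite table indexed by $\mathcal A\times\{0,1\}^L$.

For an $N$ satisfying (4), reconstruct the first $k=\lceil N/\ell\rceil$ blocks of $\kappa$ from right to left. We must specify:

* the word $w$, in at most $e^{\delta N}$ ways;
* the $L$ symbols following the last block, in $2^L$ ways;
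* which blocks start at exceptional indices, in at most $2^k$ ways;
* the contents of those blocks, in at most $2^{\ell\delta N}$ ways;
* an entry of the relevant list for each other block, in at most $(2q)^k$ ways.

The resulting set $\Omega_N$ of prefixes has size $O(e^{N(1+\log 8q)/\ell})=O(e^{\eta N})$. It depends on $f$ and $\varphi$ only through the code and the finite table. There are countably many of these, which proves the claim. ∎

### 5.2 Proof of (ii)

Call $t_0\in T_0$ *bad* if, for $f=f_{t_0}$, the function $\sigma_\varphi$ lacks square-root blow-up for some continuous $\varphi$ that is nonconstant on $\mathcal C$. Fix such $t_0$ and $\varphi$, with $|\varphi|\le1$.

Choose nondegenerate closed intervals $Q_1,Q_2\subset\mathcal C$ with
$$\delta_0:=\operatorname{dist}(\varphi(Q_1),\varphi(Q_2))>0,$$
and choose $\ell$ with $f^\ell(Q_1)=f^\ell(Q_2)=\mathcal C$. Define $\alpha>0$ by
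$$e^{-\alpha\ell}=1-\frac{\rho_-}{2\rho_+\Lambda^\ell}.$$

Take a rational $0<\delta<\min(1,\delta_0/8,\alpha/8)$ and an $(\ell,\delta)$-code capturing $(\varphi(c_{n+1}))$. From a fixed countable dense subset of $C^0(I)$, choose $\tilde\varphi$ with $\|\varphi-\tilde\varphi\|_\infty\sum|p_k|\le\delta$. Put
$$\psi_t=\sum_{k\ge0}p_k\,\tilde\varphi\circ f_t^k,\qquad\psi=\psi_{t_0}.$$
Let $Y_N$ be the set of $t\in T_0$ for which some $w\in W_N$ satisfies
$$|\psi_t(c_{n+1}(t))-w_n|\le2\delta\quad\text{for all but at most $\delta N$ indices }0\le n<N.\tag{9}$$
Then $t_0\in Y:=\limsup Y_N$.

The set $Y$ is determined by $\delta$, the code and $\tilde\varphi$. So only countably many such sets occur as $t_0$ and $\varphi$ vary. It therefore suffices to find a neighbourhood $V$ of $t_0$ for which $Y\cap V$ is null. Taking $V$ with rational endpoints will then cover all bad parameters by countably many null sets.

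**Step 1: an exponential bound for $f$.** For $z\in\mathbb C$, let $\Gamma(x,z)=1/2$ if $|\psi(x)-z|>3\delta$, and $\Gamma(x,z)=1$ otherwise.

Each $y\in\mathcal C$ has $f^\ell$-preimages $x_1\in Q_1$ and $x_2\in Q_2$. Since $p_0=1$ and $p_1=\dots=p_{\ell-1}=0$,
$$|\psi(x_1)-\psi(x_2)|=|\tilde\varphi(x_1)-\tilde\varphi(x_2)|\ge\delta_0-2\delta>6\delta .$$
So, for each $z$, at least one of $\Gamma(x_1,z)$ and $\Gamma(x_2,z)$ equals $1/2$. Invariance of $\rho$ gives, for almost every $y\in\mathcal C$ and all $z$,
$$\sum_{x\in\mathcal C,\ f^\ell x=y}\frac{\Gamma(x,z)\rho(x)}{|(f^\ell)'(x)|}\le\rho(y)-\frac{\rho_-}{2\Lambda^\ell}\le e^{-\alpha\ell}\rho(y).$$

For a multiple $m$ of $\ell$ and $\mathbf z=(z_0,\dots,z_{m-1})\in\mathbb C^m$, put
$$\Gamma_m(x,\mathbf z)=\prod_{0\le n<m,\ \ell\mid n}\Gamma(f^nx,z_n).$$
Iterating the last inequality gives, for almost every $y\in\mathcal C$ and all $\mathbf z$,
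$$\sum_{x\in\mathcal C,\ f^mx=y}\frac{\Gamma_m(x,\mathbf z)}{|(f^m)'(x)|}\le\frac{\rho_+}{\rho_-}e^{-\alpha m}.\tag{10}$$

**Step 2: summing over cylinders.** We use a device from [S2, §3]. For $u\in\{0,1\}^m$ let
$$Z_u(t)=\{x\in[c_2(t),c_1(t)]:\ f_t^nx\in I_{u_n}\text{ for }0\le n<m\}.$$
Write $Z_u=Z_u(t_0)$, and let $\mathcal W$ be the set of $u$ with $Z_u\neq\emptyset$.

An $f$-orbit meets $c$ at most once, and the orbits of $c_1$ and $c_2$ never do. Hence each $Z_u$ with $u\in\mathcal W$ is a nondegenerate closed interval. The map $f^m$ is monotone on it, and the endpoints of $f^m(Z_u)$ lie in $\{c_1,\dots,c_{m+2}\}$.

The set $\mathcal C\setminus\{c_1,\dots,c_{m+2}\}$ has at most $m+1$ components. In each of them choose a point $y$ satisfying (10). Every $Z_u$ with $u\in\mathcal W$ has an interior point $x_u$ that $f^m$ maps to one of these points, and the $x_u$ are distinct. Thus, for all $\mathbf z$,
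$$\sum_{u\in\mathcal W}\frac{\Gamma_m(x_u,\mathbf z)}{|(f^m)'(x_u)|}\le(m+1)\frac{\rho_+}{\rho_-}e^{-\alpha m}.\tag{11}$$

**Step 3: nearby maps.** There are an integer $L$ and a constant $D_0$, both independent of $m$, with the following property. For each $m$ and all $t,t'$ close enough to $t_0$, the set $Z_u(t)$ is empty unless $u\in\mathcal W$. Moreover, for $x\in Z_u(t)$ and $x'\in Z_u(t')$,
$$|\psi_t(f_t^nx)-\psi(f^nx_u)|\le\delta\qquad(0\le n<m-L),\tag{12}$$
and
$$\prod_{n=0}^{m-1}|f_t'(\xi_n)|\ge D_0^{-1}|(f^m)'(x_u)|\tag{13}$$
whenever $\xi_n$ lies between $f_t^nx$ and $f_{t'}^nx'$. The derivative at $\xi_n$ is taken on the branch $I_{u_n}$.

Indeed, $\operatorname{diam}f^n(Z_u)\le\lambda^{n-m}$. For $t=t'=t_0$, uniform continuity of $\psi$ gives (12) with $\delta/2$ in place of $\delta$. Lipschitz continuity of $\log|f'|$ on each branch gives (13) with $D_0/2$ in place of $D_0$. For fixed $m$, compactness shows that $Z_u(t)$ lies in any prescribed neighbourhood of $Z_u$ once $t$ is close enough to $t_0$; in particular it is empty if $Z_u$ is. The assertions follow by continuity.

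Now fix a multiple $m$ of $\ell$ so large that
$$2^LD_0(m+1)\rho_+/\rho_-\le e^{\alpha m/2}.$$
Then choose a neighbourhood $V$ of $t_0$ on which Step 3 and Lemma 6 apply.

**Step 4: the measure of $Y_N\cap V$.** Let $N$ be large and $k=\lfloor N/m\rfloor$. Fix $w\in W_N$, and split its first $km$ entries into blocks $w^1,\dots,w^k$ of length $m$.

Suppose that $t\in V\cap T_0$ satisfies (9) for this $w$. Its kneading sequence starts with blocks $u^1,\dots,u^k\in\mathcal W$. By (12), a factor $1/2$ in $\Gamma_m(x_{u^i},w^i)$ can occur only at an exceptional index of (9), or among the last $L$ positions of a block. Hence
$$\prod_{i=1}^k\Gamma_m(x_{u^i},w^i)\ge2^{-\delta N-Lk}.\tag{14}$$

By Lemma 6 and (13), the parameters in $V\cap T_0$ with prefix $u^1\cdots u^k$ form a set of diameter at most
$$C\prod_{i=1}^k D_0\,|(f^m)'(x_{u^i})|^{-1}.$$
Sum this over all $w\in W_N$ and all prefixes satisfying (14). By (11), the outer Lebesgue measure of $Y_N\cap V$ is at most
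$$C\sum_{w\in W_N}2^{\delta N+Lk}\prod_{i=1}^k\sum_{u\in\mathcal W}\frac{D_0\,\Gamma_m(x_u,w^i)}{|(f^m)'(x_u)|}\le Ce^{\delta N}2^{\delta N}e^{-\alpha mk/2}=O(e^{-\alpha N/4}).$$
By the Borel–Cantelli lemma, $Y\cap V$ is null. This proves (ii). The assertion about $\Psi_\varphi$ follows from §2. ∎

## 6. Sharpness

**Some restriction on $\varphi$ is necessary.** If the postcritical orbit is not dense in $\mathcal C$, a smooth bump function supported in $\mathcal C$ away from the orbit has $\sigma_\varphi=0$. So the density hypothesis of [BMS] cannot be weakened while keeping all continuous nonconstant observables.

**The dichotomy fails for $C^\infty$ observables.** Block, Keesling and Misiurewicz [BKM] proved that, for a dense set of slopes in $[\sqrt2,2]$, the tent map restricted to the closure of the orbit of $c$ is conjugate to the dyadic adding machine. Take such a slope greater than $\sqrt2$. The map is admissible and has infinite postcritical orbit.

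For each $j$, the set $K$ splits into $2^j$ disjoint compact pieces that are permuted cyclically. So there is $\chi_j\in C^\infty(I)$ with $\chi_j(c_{n+1})=\cos(2\pi n/2^j)$. If $\varepsilon_j>0$ decrease fast enough, then $\varphi=\sum_{j\ge2}\varepsilon_j\chi_j$ is $C^\infty$, and
$$\sigma_\varphi(z)=\frac12\sum_{j\ge2}\varepsilon_j\Big(\frac1{1-e^{2\pi i/2^j}z}+\frac1{1-e^{-2\pi i/2^j}z}\Big).$$
This function is meromorphic in $\mathbb C\setminus\{1\}$, with poles accumulating at $1$. By (1), for active $X$ the function $\Psi_\varphi$ has neither a natural boundary nor a meromorphic extension to a larger disc.

For these maps and any continuous $\varphi$, all right limits of $(\varphi(c_{n+1}))$ are almost periodic. Two of them that agree on a half-line are therefore equal. The criterion used in [BMS] never applies to these maps, whereas Theorem A(b) does.

**Density alone gives no power rate.** Consider the tent family and fix a continuous $\varphi$. Slopes with periodic turning point are dense: otherwise the kneading sequence would be constant on an interval of slopes, contradicting Lemma 6. At such a slope, $\sigma_\varphi$ is rational with simple poles, so
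$$\int_{\mathbb T}|\sigma_\varphi(re^{i\theta})|\,d\theta=O\Big(\log\frac1{1-r}\Big).$$
For fixed $r$, this integral depends continuously on the slope. By Baire's theorem, a residual set of slopes satisfies
$$\liminf_{r\to1}\,(1-r)^{\epsilon}\int_{\mathbb T}|\sigma_\varphi(re^{i\theta})|\,d\theta=0\quad\text{for every }\epsilon>0 .$$
The slopes with dense postcritical orbit form a $G_\delta$ set, which has full measure [BM] and is therefore also residual. Thus density does not imply (S), and the exceptional sets in Theorem B cannot be omitted.
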